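\documentclass[fleqn,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\qed}{\hfill$\Box$}
\newenvironment{proof}{\par\addvspace{.2cm}\noindent{\bf Proof: }}{\qed\par\vspace{.3cm}}
\newcommand{\step}[1]{\par\smallskip\noindent{\it #1}:}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\bigOs}{\mathcal{O}^*}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\odd}{odd}

\title{Fewer States for $[\rho,\sigma]$-Domination\\ on Tree and Branch Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

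\begin{document}
\maketitle

\begin{abstract}
Van Rooij et al.\ solve the $[\rho,\sigma]$-domination problems with finite or cofinite $\rho$ and $\sigma$ in $\bigOs(s^k)$ time on tree decompositions of width~$k$, and in $\bigOs(s^{\frac{\omega}{2}k})$ time on branch decompositions of width~$k$. Here $s$ is the number of states of a vertex. We improve both bounds, as well as the later bounds of Focke et al.

For the existence and optimisation problems, we give randomised algorithms in which $s$ is replaced by a number $b\le s$. A cofinite set that misses $t$ integers, however large, contributes $t+1$ to~$b$ if these integers form an arithmetic progression, and $t$ otherwise. In a deterministic variant, it contributes at most $2t+1$. For the counting problems, we give deterministic $\bigOs(c^{\frac{\omega}{2}k})$-time algorithms on branch decompositions, where $c$ is the base that Focke et al.\ obtain on tree decompositions. For {\sc Perfect Code}, this is $\bigOs(2^{\frac{\omega}{2}k})$.

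Under the Primal Pathwidth SETH, the base $b$ is optimal for a large family of weighted problems on tree decompositions. This family contains every pair with a cofinite set in which $\rho\notin\{\N,\{0\}\}$ and no cofinite set misses more than three integers. We also show that the optimal base can be exponentially larger than the bound given by half-induced matchings.
\end{abstract}

\section{Introduction}
Dynamic programming on a graph decomposition stores a table for each separator of the decomposition. If a vertex can be in one of $s$ states, then a separator with $k$ vertices has a table with $s^k$ entries. For many problems, the tables can by now be combined in time close to their size. Further progress must then come from making the tables smaller.

In this paper, we do so for the $[\rho,\sigma]$-domination problems of Telle~\cite{Telle}. These ask for a vertex set~$D$ such that the number of neighbours in~$D$ lies in $\sigma$ for the vertices in~$D$, and in $\rho$ for the other vertices. Our starting point is the work of van Rooij, Bodlaender, van Leeuwen, Rossmanith, and Vatshelle~\cite{Source}. For finite or cofinite $\rho$ and $\sigma$, they count the solutions of each size in $\bigOs(s^k)$ time on tree decompositions and in $\bigOs(s^{\frac{\omega}{2}k})$ time on branch decompositions.

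We use two techniques. The first replaces the condition `$d\in\rho$' by `$f(d)\neq0$', where $f$ is a linear recurrence sequence of small order. A vertex then needs only as many states as this order. Random weights prevent solutions from cancelling each other. This extends an idea of Jansen and Nederlof~\cite{JN}, who represent the inequality of two colours by a matrix of rank two; see also the use of support rank by Groenland et al.~\cite{GMNPR}. The second technique applies when most table entries vanish for reasons of parity, as discovered by Focke et al.~\cite{FockeI}. We show that combining two such tables splits into independent dense matrix products.

\paragraph{Treewidth-Based Algorithms.}
Focke et al.~\cite{FockeI} improve the $\bigOs(s^k)$ bound in two situations. If each of $\rho$ and $\sigma$ lies in a residue class modulo the same $m\geq2$, then they count the solutions in $\bigOs(c^k)$ time for some $c<s$. This never applies to a cofinite set. For cofinite sets, they build on the representative-set algorithm of Marx, Sankar, and Schepper~\cite{MSS}. Let $\cost(\tau)$ be $\max\tau$ for finite~$\tau$ and $|\N\setminus\tau|$ for cofinite~$\tau$, and let $t$ be the larger of $\cost(\rho)$ and $\cost(\sigma)$. Their algorithm for the existence problem runs in $\bigOs\bigl((2(t+1)^{\omega+1})^k\bigr)$ time. They name two obstacles to a tight bound: the size of the representative sets, and the cost of computing them with matrix multiplication. The later classification by Greilhuber and Marx~\cite{GM} covers only those cofinite sets that have the form $\{p,p+1,\ldots\}$.

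We give a randomised $\bigOs(b^k)$-time algorithm for the existence and optimisation problems, where
\[ b\le\cost(\rho)+\cost(\sigma)+2\le 2(t+1) \]
(Theorem~\ref{thm:tw}). The base $b$ is one less than the middle expression for each cofinite set whose missing integers are not an arithmetic progression. It is smaller than both earlier bases whenever $\rho$ or $\sigma$ is cofinite and not of the form $\{p,p+1,\ldots\}$. We also give a deterministic algorithm with a base $b'\le\min\{s,4t+2\}$. Table~\ref{tab:examples} lists some examples. The same method solves the {\sc AntiFactor} problem with $t$ forbidden degrees per vertex in $\bigOs((t+1)^k)$ time, where~\cite{MSS} gives $\bigOs((t+1)^{\bigO(k)})$.

\begin{table}[tb]
\begin{center}
\begin{tabular}{|l|l||c|c||c|c|}
\hline
$\rho$ & $\sigma$ & $s$ \cite{Source} & best of \cite{FockeI,Source} & $b'$ & $b$\\
\hline
$\N\setminus\{1\}$ & $\N$ & 4 & 4 & 4 & 3\\
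$\N\setminus\{1\}$ & $\N\setminus\{1\}$ & 6 & 6 & 6 & 4\\
$\N\setminus\{0,1,3\}$ & $\N$ & 6 & 6 & 6 & 4\\
$\N\setminus\{0,5,6\}$ & $\{0\}$ & 9 & 9 & 5 & 4\\
$\N\setminus\{0,100\}$ & $\N$ & 103 & $2\cdot3^{\omega+1}\geq54$ & 5 & 4\\
\hline
\end{tabular}
\end{center}
\caption{Bases of the running times on tree decompositions. The non-empty solutions in the first row are the \emph{forts} from the theory of zero forcing~\cite{BFH}. In every row, $b$ is optimal in the sense of Corollary~\ref{cor:optimal}.}
\label{tab:examples}
\end{table}

\paragraph{Branchwidth-Based Algorithms.}
The exponent $\frac{\omega}{2}k$ in~\cite{Source} comes from Dorn's use of fast matrix multiplication~\cite{Dorn}. Our new states can be used in the same way, which gives running times of $\bigOs(b^{\frac{\omega}{2}k})$ and $\bigOs(b'^{\frac{\omega}{2}k})$.

The base $c$ is harder to transfer, because it counts the non-zero entries of a sparse table and is not a number of states per vertex. Converting the branch decomposition into a tree decomposition gives $\bigOs(c^{\frac32k})$ time. We obtain $\bigOs(c^{\frac{\omega}{2}k})$ time for every pair, also for counting (Theorem~\ref{thm:bwcount}). For {\sc Perfect Code}, the base drops from $\min\{3^{\omega/2},2^{3/2}\}=2^{3/2}$ to $2^{\omega/2}$.

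\paragraph{Optimality.}
Earlier lower bounds for these problems~\cite{FockeII,LMS} assume the Strong Exponential-Time Hypothesis (SETH), which recent preprints claim to refute; see Gaspers~\cite{Gaspers}. The new algorithms are subexponential in the size of the whole instance. To our knowledge, they leave the weaker Primal Pathwidth SETH of Lampis~\cite{Lampis} open. Like~\cite{GM}, we use this hypothesis for our lower bounds. Our algorithms depend on no hypothesis.

Let $\rho\notin\{\N,\{0\}\}$ and let at least one of $\rho$ and $\sigma$ be cofinite. We show that $b$ is the optimal base for the weighted problem if each cofinite set misses an arithmetic progression and at most one further integer. It follows that $\cost(\rho)+\cost(\sigma)+2$ is the optimal base if and only if each cofinite set misses exactly an arithmetic progression.

We do not determine the optimal base for all pairs. The natural candidate is given by the half-induced matchings that were proposed in~\cite{MSS} for {\sc AntiFactor}. We rule out this candidate for $[\rho,\sigma]$-domination in Proposition~\ref{prop:gap}.

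\paragraph{Model of Computation.}
The sets $\rho$ and $\sigma$ are fixed, and a decomposition of width~$k$ is part of the input. The $\bigOs$-notation hides factors polynomial in the input length. All arithmetic is exact and uses rational numbers with polynomially many bits. We let $\omega\in[2,3]$ be any constant for which a recursive bilinear algorithm over $\Q$ multiplies $N\times N$ matrices with $\bigO(N^\omega)$ operations. One can take $\omega=2.372$~\cite{ADVXXZ}, and a recent preprint allows every $\omega>9/4$~\cite{OpenAI}.

\paragraph{Paper Organisation.}
Section~\ref{sec:prelim} contains definitions and two subroutines. Sections~\ref{sec:tw} and~\ref{sec:bw} give the algorithms on tree decompositions and branch decompositions. The lower bounds are in Section~\ref{sec:lower}, and Section~\ref{sec:conclusion} states what remains open.

\section{Preliminaries}\label{sec:prelim}
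Let $G=(V,E)$ be a simple graph on $n$ vertices, and let $N(v)$ be the open neighbourhood of~$v$. We write $\N=\{0,1,\ldots\}$, and $[z^j]P$ for the coefficient of $z^j$ in a polynomial~$P$. Sets of at most two integers count as arithmetic progressions.

\subsection{Combinatorial Problems Studied}
Throughout, $\rho,\sigma\subseteq\N$ are non-empty, and each is finite or cofinite. We put $\tau_0=\rho$ and $\tau_1=\sigma$.

\begin{definition}[{$[\rho,\sigma]$}-dominating set]
A set $D\subseteq V$ \emph{satisfies} a vertex $v\in D$ if $|N(v)\cap D|\in\sigma$, and a vertex $v\notin D$ if $|N(v)\cap D|\in\rho$. It is a \emph{$[\rho,\sigma]$-dominating set} if it satisfies all vertices.
\end{definition}

We call the vertices in $D$ \emph{selected}. In the \emph{weighted problem}, each vertex has an integer weight $w(v)$, given in unary, and we must list the weights $w(D)$ that are attained by $[\rho,\sigma]$-dominating sets. This includes the existence, minimisation, and maximisation problems. The \emph{counting problem} asks for the number of such sets of each size.

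Let $\tp(\tau)=\max\tau$ for finite~$\tau$. For cofinite~$\tau$, let $\tp(\tau)$ be the least $j\in\N$ with $\{j,j+1,\ldots\}\subseteq\tau$. As in~\cite{Source}, we put $p=\tp(\rho)$, $q=\tp(\sigma)$, and $s=p+q+2$.

\begin{definition}[the bases $b$ and $b'$]
For finite $\tau$, let $b(\tau)=b'(\tau)=\max\tau+1$. For cofinite~$\tau$, let $M=\N\setminus\tau$. A \emph{run} is a maximal set of consecutive integers in~$M$, and $\odd(\tau)$ is the number of runs of odd size that do not contain~$0$. Let
\[ b(\tau)=\begin{cases}|M|+1&\text{if $M$ is an arithmetic progression,}\\ |M|&\text{otherwise,}\end{cases}
\qquad b'(\tau)=|M|+\odd(\tau)+1. \]
Finally, $b=b(\rho)+b(\sigma)$ and $b'=b'(\rho)+b'(\sigma)$.
\end{definition}

Each run that avoids $0$ is directly preceded by an element of $\tau$ below $\tp(\tau)$. Hence $b'(\tau)\le\tp(\tau)+1$, and $b\le b'\le s$. Also, $b'(\tau)\le2\cost(\tau)+1$.

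\begin{definition}[the base $c$]\label{def:c}
The pair $\rho,\sigma$ is \emph{$m$-structured} if each of the two sets lies in one residue class modulo~$m$. We let $c$ be the minimum, over all $m\geq1$ for which this holds, of
\[ \max\Bigl\{p+1,\;q+1,\;\Bigl\lceil\tfrac{p+1}{m}\Bigr\rceil+\Bigl\lceil\tfrac{q+1}{m}\Bigr\rceil\Bigr\}. \]
\end{definition}

Apart from the trivial pair $\rho=\sigma=\{0\}$, this is the constant of Focke et al.~\cite{FockeI}. It equals $s$ if only $m=1$ is possible, and $\max\{p,q\}+1$ or $\max\{p,q\}+2$ otherwise.

\subsection{Graph Decompositions}
A \emph{tree decomposition} of $G$ is a tree whose nodes $x$ carry bags $X_x\subseteq V$. Each edge of $G$ lies in a bag, and the bags containing a given vertex form a non-empty subtree. The \emph{width} is the largest bag size minus one. If the tree is a path, we have a \emph{path decomposition}. In polynomial time, a tree decomposition can be made \emph{nice} without increasing its width~\cite{Kloks}. It is then rooted, and the root and the leaves have empty bags. Each non-leaf node either has one child and \emph{introduces} or \emph{forgets} one vertex, or is a \emph{join} node whose two children have the same bag as the node itself.

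A \emph{branch decomposition}~\cite{RS} is a tree with internal nodes of degree three whose leaves correspond bijectively to~$E$. We root it by subdividing an edge and attaching a root to the new node. For a tree edge~$e$, let $E_e\subseteq E$ consist of the edges at the leaves below~$e$. The \emph{middle set} $X_e$ contains the vertices incident to both $E_e$ and $E\setminus E_e$, and the \emph{width} is $\max_e|X_e|$. If $e$ has child edges $l$ and~$r$, then there are disjoint sets $I,L,R,F$ with
\begin{equation}\label{eq:ILRF}
X_l=I\cup L\cup F,\qquad X_r=I\cup F\cup R,\qquad X_e=I\cup L\cup R.
\end{equation}

\subsection{Fast Algorithms to Speed Up Dynamic Programming}
\begin{lemma}\label{lem:mm}
If $n_1n_2,\,n_2n_3,\,n_1n_3\le N$, then an $n_1\times n_2$ matrix and an $n_2\times n_3$ matrix can be multiplied with $\bigO\bigl((n_1n_2+n_2n_3+n_1n_3)N^{\omega/2-1}\bigr)$ operations.
\end{lemma}
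\begin{proof}
Let $\nu=\min_i n_i\le\sqrt N$. Splitting the matrices into $\nu\times\nu$ blocks gives $\bigO(n_1n_2n_3/\nu^3)$ square products. Together, they cost $\bigO((n_1n_2n_3/\nu)\,\nu^{\omega-2})$ operations.
\end{proof}

Suppose that each variable $z_v$ has a \emph{length} $\ell_v\geq1$, bounded by a constant. The \emph{truncation} of a polynomial is obtained by deleting all monomials that are divisible by some $z_v^{\ell_v}$. A \emph{grid} is a product $Y=\prod_vY_v$ of sets of bounded positive integers with $|Y_v|=\ell_v$. The next lemma is a form of the ranked transform of Bj\"orklund et al.~\cite{BHKK}; see also~\cite{Rooij,Schost}.

\begin{lemma}\label{lem:grid}
A truncated polynomial can be evaluated on a grid $Y$ in $\bigOs(|Y|)$ time. Given the values on $Y$ of a homogeneous polynomial $P$ of known degree~$d$, the truncation of $P$ can be computed in $\bigOs(|Y|)$ time.
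\end{lemma}
\begin{proof}
Evaluation and interpolation can be done one variable at a time. This proves the first claim, and it gives the unique truncated polynomial $\tilde P$ that agrees with $P$ on~$Y$. This polynomial arises from $P$ by reducing each power of each $z_v$ modulo $\prod_{y\in Y_v}(z_v-y)$. The reduction fixes the monomials of the truncation and lowers the degree of all others. Thus the truncation of $P$ is the part of $\tilde P$ of degree~$d$.
\end{proof}

\section{Dynamic Programming on Tree Decompositions}\label{sec:tw}
We first give an algorithm that evaluates a certain sum over all vertex sets. Next, we construct the functions that make this sum detect $[\rho,\sigma]$-dominating sets. The two parts are combined in Section~\ref{sec:twmain}.

\subsection{General Framework on Tree Decompositions}
\begin{definition}[terms and types]
A \emph{term} with \emph{length}~$\ell\geq1$, \emph{root}~$\alpha\in\C$, and \emph{coefficients} $\phi(0),\ldots,\phi(\ell-1)\in\C$ is the function
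\[ f(d)=\sum_{j<\ell}\phi(j)\,[z^j](\alpha+z)^d\qquad(d\in\N). \]
We put $\phi(j)=0$ for $j\geq\ell$. A \emph{type} $a$ consists of a bit $\delta(a)$ and a term $f_a$, whose data we denote by $\ell(a)$, $\alpha(a)$, and~$\phi_a$. A \emph{type system} gives each vertex of $G$ a finite list of types. Its \emph{value} is
\[ Z=\sum_{(a_v)_{v\in V}}\ \prod_{v\in V}f_{a_v}\Bigl(\sum_{u\in N(v)}\delta(a_u)\Bigr), \]
where $a_v$ ranges over the types of~$v$.
\end{definition}

The \emph{states} of $v$ are the pairs $(a,j)$ where $a$ is a type of $v$ and $0\le j<\ell(a)$. A \emph{colouring} of a vertex set assigns a state to each of its vertices. A type system is \emph{integral} if all roots and coefficients are integers.

All our tables have the following form. Let $X$ and $U$ be disjoint vertex sets, and let $E'$ be a set of edges within $X\cup U$ that contains all edges incident to~$U$. For each assignment $a$ of types to~$X$, let $A(a)$ be the truncation, with lengths $\ell(a_v)$, of
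\begin{equation}\label{eq:table}
\sum_{(a_u)_{u\in U}}\ \prod_{u\in U}f_{a_u}(d_u)\prod_{v\in X}(\alpha(a_v)+z_v)^{d_v},
\qquad\text{where } d_v=\sum_{\{u,v\}\in E'}\delta(a_u).
\end{equation}
The coefficients of these polynomials are the \emph{entries} of the table~$A$. They are indexed by the colourings of~$X$. For an integral type system, they are integers with polynomially many bits.

\begin{proposition}\label{prop:tw}
Let $t$ be a constant. Given a tree decomposition of width~$k$, the value of an integral type system with at most $t$ states per vertex can be computed in $\bigOs(t^k)$ time.
\end{proposition}
\begin{proof}
Make the decomposition nice. For a node~$x$, let $U_x$ be the set of vertices forgotten at or below~$x$, and let $E_x$ be the set of edges incident to~$U_x$. We compute the table $A_x$ that \eqref{eq:table} defines for $X_x$, $U_x$, and~$E_x$.

\step{Leaf node} The only entry is~$1$.

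\step{Introduce node} The new vertex is incident to no edge of $E_x$. For each of its types, we copy the polynomials of the child.

\step{Forget node} Let $v$ be forgotten. The new edges of $E_x$ are those between $v$ and~$X_x$. We multiply the child's polynomial for the assignment $a$ by
\[ \prod_{u\in N(v)\cap X_x}(\alpha(a_u)+z_u)^{\delta(a_v)}(\alpha(a_v)+z_v)^{\delta(a_u)}, \]
one linear factor at a time, truncating after each factor. We then replace each power $z_v^j$, $j\geq0$, by $\phi_{a_v}(j)$. This turns $(\alpha(a_v)+z_v)^{d_v}$ into $f_{a_v}(d_v)$. Finally, we sum over~$a_v$.

\step{Join node} Let $l$ and $r$ be the children. The sets $U_x$ and $E_x$ are the disjoint unions of those of $l$ and~$r$, so $A_x(a)$ is the truncation of $A_l(a)A_r(a)$. We evaluate the homogeneous parts of both factors on a grid. Pointwise products and sums give the values of each homogeneous part of $A_l(a)A_r(a)$, and Lemma~\ref{lem:grid} gives its truncation.

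\smallskip
The only entry at the root is~$Z$. At any node, an assignment $a$ takes $\bigOs(\prod_v\ell(a_v))$ time, and these products add up to at most $t^{k+1}$.
\end{proof}

\subsection{Test Functions}
\begin{definition}[test function]
A \emph{test function of order~$t$} for $\tau\subseteq\N$ is a sum $f$ of terms of total length~$t$ such that $f(d)\neq0$ if and only if $d\in\tau$. It is \emph{positive} if its terms have integer data and $f(d)\geq0$ for all~$d$.
\end{definition}

The terms with root $0$ and length $\ell$ are the functions that vanish from $\ell$ onwards. The terms with root $1$ and length $\ell$ are the polynomials of degree less than~$\ell$, because $[z^j](1+z)^d=\binom dj$. An integer polynomial has integer coefficients in this binomial basis.

It follows that the indicator function of a finite or cofinite $\tau$ is a positive test function of order $\tp(\tau)+1$. These functions lead to the $s$ states of~\cite{Source}. Other choices can be much smaller. For example, $d-100$ is a test function of order two for $\N\setminus\{100\}$.

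\begin{lemma}\label{lem:poly}
A cofinite set $\tau=\N\setminus M$ has a test function of order $|M|+1$, and a positive test function of order $b'(\tau)$.
\end{lemma}
\begin{proof}
The first function is $\prod_{j\in M}(d-j)$. For the second, multiply by $d-\min J$ for every run $J$ of odd size that avoids~$0$. Let $d\in\tau$. A run that avoids $0$ now contributes an even number of factors, all of the same sign. A run that contains $0$ contributes only positive factors.
\end{proof}

One more state can sometimes be saved: the function $(-2)^d+3d-1$ has order three and vanishes exactly on $\{0,1,3\}$. We show that this is possible for every $M$ that is not an arithmetic progression. We use the following known fact.

\begin{proposition}[\cite{Esterov}]\label{prop:galois}
Let $J\subseteq\N$ be finite with $0\in J$, $\gcd J=1$, and $\max J=e$. If the $\theta_j$ are algebraically independent over~$\Q$, then $z^e-\sum_{j\in J\setminus\{e\}}\theta_jz^j$ has $e$ distinct roots, and its Galois group over $\overline{\Q}(\theta)$ is the full symmetric group.
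\end{proposition}

This is also the uniform position theorem~\cite[Chapter~III]{ACGH}, applied to the curve $z\mapsto(z^j)_{j\in J}$.

\begin{lemma}\label{lem:nonap}
If the finite set $M\subseteq\N$ is not an arithmetic progression, then $\N\setminus M$ has a test function of order~$|M|$.
\end{lemma}
\begin{proof}
Let $t=|M|\geq3$. Write $M=\mu+\gamma J$ with $\mu=\min M$ and $\gcd J=1$. Put $e=\max J$ and $J'=J\setminus\{e\}$. Since $J$ is not an arithmetic progression, $e\geq t$. Let $P$ be the polynomial of Proposition~\ref{prop:galois}, with algebraically independent complex numbers~$\theta_j$. Let $\alpha_1,\ldots,\alpha_e$ be its roots, which are non-zero, and let $K$ be its splitting field over $\overline{\Q}(\theta)$.

Consider the $e\times t$ matrix $(\alpha_i^j)_{i\le e,\,j\in J}$. Its columns with $j\in J'$ are part of a Vandermonde matrix, so they are independent. The column $j=e$ is a combination of them. Hence the rank is $t-1$. The Galois group permutes the rows arbitrarily, so \emph{any} $t-1$ rows are independent. Thus there are non-zero $\lambda_1,\ldots,\lambda_t\in K$ with $\sum_{i\le t}\lambda_i\alpha_i^j=0$ for all $j\in J$. Choose $\beta_i\in\C$ with $\beta_i^\gamma=\alpha_i$, and let
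\[ f(d)=\sum_{i=1}^t\lambda_i\beta_i^{\,d-\mu}. \]
This is a sum of $t$ terms of length one that vanishes on~$M$. Let $d\notin M$. We show that $f(d)\neq0$.

\step{Case 1} $d-\mu=\gamma h$ with $h\in\Z\setminus J$. Suppose that $f(d)=0$, and append the column $(\alpha_i^h)_i$ to the matrix. The first $t$ rows remain dependent. By symmetry, any $t$ rows are dependent, so the rank is still $t-1$. Therefore, on the roots of~$P$, the function $z^h$ is a linear combination of the $z^j$ with $j\in J'$.

For $0\le h<e$, this is impossible, as there are $e$ distinct roots. If $h<0$, we replace each $\alpha_i$ by $1/\alpha_i$, $J$ by $e-J$, and $h$ by $e-h$. The monic polynomial with these roots again has algebraically independent coefficients. So we may assume that $h>e$.

Let $S_i$ be the set of exponents that occur in the remainder of $z^i$ modulo~$P$. We have $S_e=J'$, and we have shown that $S_h\subseteq J'$. The coefficients of the remainders are polynomials in the $\theta_j$ with non-negative coefficients, so nothing cancels:
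\[ S_{i+1}=\begin{cases}S_i+1&\text{if } e-1\notin S_i,\\ ((S_i+1)\setminus\{e\})\cup J'&\text{otherwise.}\end{cases} \]
As $0\in J'$, the size of $S_i$ never decreases. Let $g=e-\max J'$. For $e<i<e+g$, the set $S_i$ is a proper translate of~$J'$, and thus not contained in~$J'$. Next, $S_{e+g}$ contains~$J'$. Equality would give $J'+g=J\setminus\{0\}$, which makes $J$ an arithmetic progression. Hence $|S_i|>|J'|$ for all $i\geq e+g$. This contradicts $S_h\subseteq J'$.

\step{Case 2} $y=d-\mu$ is not divisible by~$\gamma$. It suffices to show that $\beta_1^y,\ldots,\beta_t^y$ are linearly independent over~$K$. As $K$ contains all roots of unity, $K(\beta_1,\ldots,\beta_t)$ is a Galois extension of~$K$, and its group acts on each $\beta_i^y$ by a character. Eigenvectors with distinct characters are independent. So suppose that two indices $i\neq i'$ give the same character. Then $(\beta_i/\beta_{i'})^y\in K$, and $(\alpha_i/\alpha_{i'})^y$ is a $\gamma$-th power in~$K$.

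Let $u<e$ be the least positive element of~$J$. Write $\theta_0=\epsilon^u$, and consider $P$ over the Laurent series in $\epsilon$ with coefficients in the algebraic closure of $\Q(\theta_j:j\neq0)$. Modulo~$\epsilon$, the polynomial $P(z)$ has $e-u$ simple non-zero roots, and $P(\epsilon z)/\epsilon^u\equiv-1-\theta_uz^u$ has $u$ simple non-zero roots. By Hensel's lemma, $K$ embeds into these Laurent series so that $u$ roots of $P$ have valuation one and the others have valuation zero. After applying an element of the Galois group of~$P$, the root $\alpha_i$ has valuation one and $\alpha_{i'}$ has valuation zero. A $\gamma$-th power then has valuation~$y$, a contradiction.
\end{proof}

\subsection{$[\rho,\sigma]$-Domination Problems}\label{sec:twmain}
Our randomised algorithms have \emph{one-sided error}: they list only weights that are attained, and with probability at least $1-2^{-n}$ they list all of them.

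\begin{lemma}\label{lem:reduce}
Let $\rho$ and $\sigma$ have test functions whose orders add up to~$t$. The weighted problem can be solved in polynomial time with one-sided error, given the values of polynomially many integral type systems on~$G$ with $t$ states per vertex. If both test functions are positive, then no randomness is needed.
\end{lemma}
\begin{proof}
Let $f_0$ and $f_1$ be the test functions for $\rho$ and~$\sigma$, and let $W=\max_v|w(v)|$. Give each vertex $v$ the terms of $T^Wf_0$ with bit~$0$, and the terms of $\xi_vT^{W+w(v)}f_1$ with bit~$1$. Here $T$ and the $\xi_v$ are parameters. Grouping the type assignments by their bits gives
\[ Z=\sum_{D\subseteq V}T^{nW+w(D)}\prod_{v\in D}\xi_vf_1(|N(v)\cap D|)\prod_{v\notin D}f_0(|N(v)\cap D|). \]
The summand of $D$ is non-zero exactly if $D$ is a $[\rho,\sigma]$-dominating set, and different sets give different monomials in the~$\xi_v$. So the weight $\kappa$ is attained if and only if $[T^{nW+\kappa}]Z$ is a non-zero polynomial in the~$\xi_v$.

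There are $2nW+1$ such polynomials, each of degree at most~$n$. Choose the $\xi_v$ independently and uniformly from $\{1,\ldots,n(2nW+1)2^n\}$. By the Schwartz--Zippel lemma~\cite{Schwartz}, all the non-zero polynomials take non-zero values with probability at least $1-2^{-n}$. If $f_0$ and $f_1$ are positive, we take $\xi_v=1$ instead.

If the data of the terms are integers, we find the coefficients of $Z$ by interpolation in~$T$. Otherwise, we also treat the roots and coefficients of the terms of $f_0$ and $f_1$ as indeterminates. Then $Z$ is an integer polynomial of polynomial degree in a constant number of variables, and we interpolate it from its values at integer points. It remains to decide which coefficients $[T^{nW+\kappa}]Z$ vanish at the actual data. The rational polynomials that vanish there form a fixed ideal. We build into the algorithm a Gr\"obner basis of this ideal for a degree-compatible order. The members of degree at most $d$ are spanned by the monomial multiples of basis elements that have degree at most~$d$. Hence Gaussian elimination decides membership in polynomial time.
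\end{proof}

\begin{theorem}\label{thm:tw}
Let $\rho,\sigma\subseteq\N$ be finite or cofinite. Given a tree decomposition of width~$k$, the weighted $[\rho,\sigma]$-domination problem can be solved in $\bigOs(b^k)$ time with one-sided error, and in $\bigOs(b'^{\,k})$ time deterministically.
\end{theorem}
\begin{proof}
Use the indicator function for a finite set, and Lemma~\ref{lem:poly} or~\ref{lem:nonap} for a cofinite set. Then apply Lemma~\ref{lem:reduce} and Proposition~\ref{prop:tw}.
\end{proof}

In the {\sc AntiFactor} problem, each vertex $v$ has a set $M_v$ of forbidden degrees. One asks for an edge set of a given size in which no vertex has a forbidden degree.

\begin{corollary}
Let $t\geq1$ be fixed. Given a tree decomposition of width~$k$, {\sc AntiFactor} with all $|M_v|\le t$ can be solved in $\bigOs((t+1)^k)$ time with one-sided error.
\end{corollary}
\begin{proof}
Subdivide each edge; the width becomes at most $\max\{k,2\}$. An original vertex $v$ gets one type, with bit $0$ and term $\prod_{j\in M_v}(d-j)$. The vertex on an edge $e$ gets the constant term $1$ with bit~$0$, and the constant term $\xi_eT$ with bit~$1$. Now argue as in Lemma~\ref{lem:reduce}, and use Proposition~\ref{prop:tw}.
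\end{proof}

\section{Dynamic Programming on Branch Decompositions}\label{sec:bw}
We first evaluate arbitrary type systems, using matrix multiplication and asymmetric states as in~\cite{Dorn,Source}. We then refine the algorithm for $m$-structured pairs.

\subsection{General Framework on Branch Decompositions}
An isolated vertex contributes an explicit factor to~$Z$, so we assume that there are none. For a tree edge~$e$, let $U_e$ be the set of vertices all of whose edges lie in~$E_e$. Let $A_e$ be the table that \eqref{eq:table} defines for $X_e$, $U_e$, and~$E_e$. The table at the root edge contains~$Z$.

\begin{proposition}\label{prop:bw}
Let $t$ be a constant. Given a branch decomposition of width~$k$, the value of an integral type system with at most $t$ states per vertex can be computed in $\bigOs(t^{\frac{\omega}{2}k})$ time.
\end{proposition}
\begin{proof}
We compute the tables from the leaves upwards.

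\step{Leaf edges} Formula \eqref{eq:table} involves two vertices, and we evaluate it directly.

\step{Internal edges} Let $e$ have child edges $l$ and~$r$, and recall \eqref{eq:ILRF}. Let $a$ assign types to~$I$, and let $g_L,g_F,g_R$ be colourings of $L,F,R$. The entries of $A_l$ that agree with $a$, $g_L$, and $g_F$ form a polynomial $A_l(a;g_L,g_F)$ in the variables $z_v$, $v\in I$. We use the same notation for the other tables. For $g_F=(a_v,j_v)_{v\in F}$, put
\begin{equation}\label{eq:B}
B(a;g_F,g_R)=\sum_{(j'_v)_{v\in F}}A_r\bigl(a;(a_v,j'_v)_{v\in F},g_R\bigr)\prod_{v\in F}\phi_{a_v}(j_v+j'_v).
\end{equation}
We compute $B$ in $\bigOs(t^k)$ time by transforming one vertex of $F$ at a time. Every term satisfies
\[ f(d+d')=\sum_{j,j'<\ell}\phi(j+j')\cdot[z^j](\alpha+z)^d\cdot[z^{j'}](\alpha+z)^{d'}. \]
Since $U_e$ is the disjoint union of $U_l$, $U_r$, and~$F$, it follows that $A_e(a;g_L,g_R)$ is the truncation of
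\begin{equation}\label{eq:product}
\sum_{g_F}A_l(a;g_L,g_F)\,B(a;g_F,g_R).
\end{equation}
As in a join node, we split the polynomials into homogeneous parts and use Lemma~\ref{lem:grid}. For a fixed~$a$, a fixed grid point, and fixed degrees of both factors, \eqref{eq:product} is a matrix product. Lemma~\ref{lem:mm} applies to it with $N=t^{k-|I|}$.

There are at most $t^{|I|}$ pairs of an assignment $a$ and a grid point. The total time is therefore $\bigOs(t^{|I|}N^{\omega/2})$, which is $\bigOs(t^{\frac{\omega}{2}k})$.
\end{proof}

Using this in place of Proposition~\ref{prop:tw} in the proof of Theorem~\ref{thm:tw} gives the following.

\begin{corollary}
Given a branch decomposition of width~$k$, the weighted $[\rho,\sigma]$-domination problem can be solved in $\bigOs(b^{\frac{\omega}{2}k})$ time with one-sided error, and in $\bigOs(b'^{\frac{\omega}{2}k})$ time deterministically.
\end{corollary}

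\subsection{Counting for Structured Pairs}
Let $m$ attain the minimum in Definition~\ref{def:c}, and assume for now that $m\geq2$. Then $\rho$ and $\sigma$ are finite. Let their elements be congruent to $\hat\rho$ and $\hat\sigma$, respectively. All congruences in this subsection are modulo~$m$.

We give each vertex two types with root~$0$. The first is the indicator function of~$\rho$, with bit $0$ and length $\ell_0=p+1$. The second is an integer $T$ times the indicator function of~$\sigma$, with bit $1$ and length $\ell_1=q+1$. Then $Z=\sum_DT^{|D|}$, summed over the $[\rho,\sigma]$-dominating sets, so interpolation in $T$ solves the counting problem.

A colouring of $X$ is now a vector $g=(\delta_v,j_v)_{v\in X}\in(\Z^2)^X$ with $\delta_v\in\{0,1\}$ and $0\le j_v<\ell_{\delta_v}$. The \emph{support} of a table is the set of colourings with a non-zero entry. For arbitrary vectors in $(\Z^2)^X$ and $X'\subseteq X$, let
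\[ \langle g,g'\rangle_{X'}=\sum_{v\in X'}(\delta_vj'_v-\delta'_vj_v). \]

\begin{definition}[flat set]
For $P\subseteq(\Z^2)^X$, let $\Lambda(P)$ be the group generated by the differences of elements of~$P$. For $X'\subseteq X$, we call $P$ \emph{$X'$-flat} if $\langle\Delta,\Delta'\rangle_{X\setminus X'}\equiv\langle\Delta,\Delta'\rangle_{X'}$ for all $\Delta,\Delta'\in\Lambda(P)$. If $X'=\emptyset$, we say \emph{flat}.
\end{definition}

By bilinearity, it suffices to check the condition on differences. The next two lemmas adapt arguments of Focke et al.~\cite{FockeI} to this definition.

\begin{lemma}\label{lem:flat}
The support of each table $A_e$ is flat.
\end{lemma}
\begin{proof}
For each $g$ in the support, fix a set $D\subseteq U_e\cup X_e$ that contributes to its entry. Let $d_v$ be the number of neighbours of $v$ in~$D$ along edges of~$E_e$. Then $D$ has the bits of $g$ on~$X_e$, we have $d_v=j_v$ on~$X_e$, and $D$ satisfies the vertices of~$U_e$.

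Take a second such colouring~$g'$, with $D'$ and~$d'$. Counting the adjacent pairs in $D\times D'$ in two ways gives $\sum_{v\in D}d'_v=\sum_{v\in D'}d_v$. The vertices of $U_e$ contribute
\[ \hat\rho\,|D\cap U_e|+(\hat\sigma-\hat\rho)\,|D\cap D'\cap U_e| \]
to the left side, modulo~$m$, and symmetrically to the right side. Hence $\langle g,g'\rangle_{X_e}\equiv\psi(g')-\psi(g)$, where $\psi(g)=\hat\rho\,|D\cap U_e|$. When both arguments are differences, the values of $\psi$ cancel.
\end{proof}

Let $\mathcal D\subseteq\{0,1\}^X$. A \emph{key} of $\mathcal D$ is an inclusion-minimal set $S\subseteq X$ such that the members of $\mathcal D$ have distinct restrictions to~$S$. By minimality, each $v\in S$ has a \emph{pivot pair}: two members of $\mathcal D$ that differ at $v$ and agree on $S\setminus\{v\}$. A key and its pivot pairs can be found in $\bigOs(|\mathcal D|)$ time by greedily deleting coordinates and sorting.

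\begin{lemma}\label{lem:size}
An $X'$-flat set $P$ of colourings of $X$ has at most $c^{|X|}$ elements.
\end{lemma}
\begin{proof}
Let $S$ be a key of the set of bit vectors that occur in~$P$. Suppose that $g,g'\in P$ have the same bits, and that $j_u=j'_u$ for $u\notin S$. For $v\in S$, apply the definition of flatness to $g-g'$ and the difference of two elements whose bits are a pivot pair for~$v$. This gives $j_v\equiv j'_v$. So an element of $P$ is determined by the pairs $(\delta_v,\lfloor j_v/m\rfloor)$ for $v\in S$ and the numbers $j_v$ for $v\notin S$. Each vertex has at most $c$ possibilities.
\end{proof}

Vectors $g$ on $I\cup L\cup F$ and $g'$ on $I\cup F\cup R$ \emph{match} if they agree on $F$ and have the same $\delta$-components on~$I$. Their \emph{combination} is the vector on $I\cup L\cup R$ that equals $(\delta_v,j_v+j'_v)$ on~$I$, $g$ on~$L$, and $g'$ on~$R$. We will also use these notions with $I=\emptyset$.

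\begin{lemma}\label{lem:combine}
If $P$ is flat and $Q$ is $F$-flat, then the combinations of the matching pairs in $P\times Q$ form a flat set.
\end{lemma}
\begin{proof}
A difference $\Delta$ of two combinations is the combination of matching differences $\Delta_P\in\Lambda(P)$ and $\Delta_Q\in\Lambda(Q)$. For two such differences,
\[ \langle\Delta,\Delta'\rangle_{I\cup L\cup R}=\langle\Delta_P,\Delta'_P\rangle_{I\cup L}+\langle\Delta_Q,\Delta'_Q\rangle_{I\cup R}\equiv-\langle\Delta_P,\Delta'_P\rangle_F+\langle\Delta_Q,\Delta'_Q\rangle_F. \]
This is zero, as matching vectors agree on~$F$.
\end{proof}

\begin{theorem}\label{thm:bwcount}
Let $\rho,\sigma\subseteq\N$ be finite or cofinite. Given a branch decomposition of width~$k$, the $[\rho,\sigma]$-dominating sets of each size can be counted deterministically in $\bigOs(c^{\frac{\omega}{2}k})$ time.
\end{theorem}
\begin{proof}
If $m=1$, then $c=s$, and we apply Proposition~\ref{prop:bw} to the indicator functions, marking the size with~$T$ as above. Let $m\geq2$. We store only the non-zero entries of each table, in sorted lists. By Lemmas~\ref{lem:flat} and~\ref{lem:size}, each table $A_e$ has at most $c^k$ of them. Leaf edges are treated as before. For an internal edge, we evaluate \eqref{eq:product} in four steps. Put $N=c^{k-|I|}$.

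\step{Step 1, computing $B$} We apply \eqref{eq:B} to one vertex of $F$ at a time. Suppose that the vertices in $F'\subseteq F$ have been treated. Each colouring in the current support arises from one in the support of $A_r$ by replacing $j'_v$, for $v\in F'$, by some $j_v$ with $j_v+j'_v\in\tau_{\delta_v}$. Thus
\[ j_v\equiv\hat\rho+(\hat\sigma-\hat\rho)\delta_v-j'_v. \]
On differences, this substitution reverses the sign of $\langle\cdot,\cdot\rangle_{F'}$ modulo~$m$. So the current support is $F'$-flat and has at most $c^k$ elements. We obtain $B$ in $\bigOs(c^k)$ time, and its support is $F$-flat.

By sorting, we now discard each non-zero entry of $A_l$ or $B$ that matches no non-zero entry of the other table. This does not change \eqref{eq:product}. If nothing remains, then $A_e=0$.

\step{Step 2, evaluation} Let $\mathcal D$ be the set of bit vectors on $I$ that still occur, and let $S\subseteq I$ be a key of~$\mathcal D$. Every member of $\mathcal D$ occurs in the combination of a matching pair of entries. Fix one combination~$g^\circ$. For each $v\in S$, fix two combinations $g^v$ and $\bar g^v$ whose bits on $I$ are a pivot pair for~$v$. By Lemma~\ref{lem:combine}, every combination $g$ satisfies
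\begin{equation}\label{eq:residue}
\langle g-g^\circ,\ g^v-\bar g^v\rangle_{X_e}\equiv0.
\end{equation}
In this congruence, the component $j_v$ of $g$ has coefficient~$\pm1$, and $j_u$ has coefficient $0$ for $u\in S\setminus\{v\}$. So once we fix $\delta\in\mathcal D$, $g_L$, $g_R$, and the exponents on $I\setminus S$, we can compute the exponents on $S$ modulo~$m$.

Write $z_S$ and $z_{I\setminus S}$ for the two groups of variables. We have shown that, in \eqref{eq:product}, the coefficient of each monomial in $z_{I\setminus S}$ has the form
\begin{equation}\label{eq:form}
\Bigl(\prod_{v\in S}z_v^{\eta_v}\Bigr)\,H\bigl((z_v^m)_{v\in S}\bigr),
\end{equation}
where $H$ is a polynomial and the numbers $0\le\eta_v<m$ are known. The same holds for the coefficients of each remaining polynomial of $A_l$ or~$B$. To see this, apply \eqref{eq:residue} to the combinations of its entries with one fixed matching entry.

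For $\delta\in\mathcal D$, let $Y(\delta)=\prod_{v\in I}\{1,\ldots,n_v\}$, where $n_v=\lceil\ell_{\delta_v}/m\rceil$ for $v\in S$ and $n_v=\ell_{\delta_v}$ otherwise. Since $\delta$ is determined by its restriction to~$S$,
\begin{equation}\label{eq:gridsize}
\sum_{\delta\in\mathcal D}|Y(\delta)|\le\bigl(\lceil\ell_0/m\rceil+\lceil\ell_1/m\rceil\bigr)^{|S|}\max\{\ell_0,\ell_1\}^{|I\setminus S|}\le c^{|I|}.
\end{equation}
We split each non-zero polynomial $A_l(\delta;g_L,g_F)$ and $B(\delta;g_F,g_R)$ into parts that are homogeneous both in $z_S$ and in $z_{I\setminus S}$. Each part can be evaluated on $Y(\delta)$ in $\bigOs(|Y(\delta)|)$ time by Lemma~\ref{lem:grid}. Indeed, its polynomials $H$ have degree less than $n_v$ in the variable of~$v$. We first evaluate them on the grid $\prod_{v\in S}\{1^m,\ldots,n_v^m\}$, and then evaluate the variables $z_{I\setminus S}$.

\step{Step 3, matrix products} Fix $\delta\in\mathcal D$. Let $P$ be the set of pairs $(g_L,g_F)$ with $A_l(\delta;g_L,g_F)\neq0$, and let $Q$ be the set of pairs $(g_F,g_R)$ with $B(\delta;g_F,g_R)\neq0$. As the bits on $I$ are fixed, $\langle\cdot,\cdot\rangle_I$ vanishes on differences. So $P$ is flat and $Q$ is $F$-flat. The same then holds for the cosets $P^*=P+\Lambda(P)$ and $Q^*=Q+\Lambda(Q)$.

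View $P$ and $Q$ as the edge sets of two bipartite graphs, and compute their connected components. If $g_L$ and $g_F$ lie in the same component, then $(g_L,g_F)$ is the alternating sum of the edges on a path of odd length. Therefore it lies in~$P^*$. The same applies to~$Q$.

Group the colourings $g_F$ according to the pair of components that contain them. Let $\mathcal F_i$ be the $i$-th group, and let $\mathcal L_i$ and $\mathcal R_i$ be the sets of colourings of $L$ and $R$ in its two components. Then:
\begin{itemize}
\item the sets $\mathcal L_i\times\mathcal F_i$ are disjoint subsets of $P^*$;
\item the sets $\mathcal F_i\times\mathcal R_i$ are disjoint subsets of $Q^*$;
\item the sets $\mathcal L_i\times\mathcal R_i$ are disjoint and consist of combinations of elements of $P^*$ and~$Q^*$.
\end{itemize}
By Lemmas~\ref{lem:size} and~\ref{lem:combine}, each of these three families has total size at most~$N$.

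The sum \eqref{eq:product} vanishes unless $(g_L,g_R)$ lies in some $\mathcal L_i\times\mathcal R_i$, and then only $g_F\in\mathcal F_i$ contributes. For a fixed grid point and fixed degrees, it thus consists of one $|\mathcal L_i|\times|\mathcal F_i|$ by $|\mathcal F_i|\times|\mathcal R_i|$ matrix product for each~$i$. By Lemma~\ref{lem:mm}, these products together take $\bigO(N\cdot N^{\omega/2-1})=\bigO(N^{\omega/2})$ operations.

\step{Step 4, interpolation} For each $\delta$, and each of at most $N$ pairs $(g_L,g_R)$, we now know the values on $Y(\delta)$ of every part of \eqref{eq:product} that is homogeneous in both groups of variables. For each grid value of~$z_S$, apply Lemma~\ref{lem:grid} to the variables $z_{I\setminus S}$. This gives the grid values of the coefficient \eqref{eq:form} of every monomial in $z_{I\setminus S}$ that survives truncation.

Dividing by $\prod_vz_v^{\eta_v}$ gives the values of~$H$, which is zero or homogeneous of known degree. A second application of Lemma~\ref{lem:grid} gives the monomials of $H$ in which each exponent $i_v$ is less than~$n_v$. These are all that we need, because $\eta_v+mi_v<\ell_{\delta_v}$ implies $i_v<n_v$.

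\smallskip
For fixed~$\delta$, Steps 2 and~4 take $\bigOs(N|Y(\delta)|)$ time, and Step~3 takes $\bigOs(N^{\omega/2}|Y(\delta)|)$ time. By \eqref{eq:gridsize}, the total is $\bigOs(c^{|I|}N^{\omega/2})$, which is $\bigOs(c^{\frac{\omega}{2}k})$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}
In the \emph{primal graph} of a formula, two variables are adjacent if they occur in a common clause. The \emph{Primal Pathwidth SETH}~\cite{Lampis} states that there is no $\epsilon>0$ for which {\sc 3-SAT} can be solved in $\bigOs((2-\epsilon)^k)$ time, given a path decomposition of the primal graph of width~$k$. We take the hypothesis to include randomised algorithms. The reduction below is deterministic.

In this section, $\rho\notin\{\N,\{0\}\}$, and at least one of $\rho$ and $\sigma$ is cofinite. In particular, $p\geq1$, $p\in\rho$, and $q\in\sigma$. The layout of the reduction and its use of exactly-one constraints follow~\cite{FockeII,LMS,MSS}.

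\begin{definition}[code]
A \emph{signal} of length $\ell$ is a triple $(\delta,x,y)\in\{0,1\}^\ell\times\N^\ell\times\N^\ell$. It \emph{fits} a signal $(\delta',x',y')$ if $\delta=\delta'$ and $x_i+y'_i\in\tau_{\delta_i}$ for all~$i$. A \emph{code} is a finite set of signals of equal length in which each signal fits itself and no other.
\end{definition}

We will send a signal through $\ell$ vertices, called \emph{portals}. The bits say which portals are selected, and $x$ and $y$ give their numbers of selected neighbours on the left and on the right. The next lemma supplies these neighbours.

\begin{lemma}\label{lem:gadget}
Let $\Pi$ be a finite set of portals, and let $(\delta^t,d^t)_t$ be a finite non-empty family in $\{0,1\}^\Pi\times\N^\Pi$. Suppose that each sum $\sum_u\delta^t_ud^t_u$ is even, and is zero if $\sigma=\{0\}$. Then there are a graph $H$, containing $\Pi$ as an independent set, and vertex sets $D_t$ with the following properties. The set $D_t$ satisfies all vertices outside~$\Pi$. A portal $u$ lies in $D_t$ if and only if $\delta^t_u=1$, and it has exactly $d^t_u$ neighbours in~$D_t$.
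\end{lemma}
\begin{proof}
Suppose first that $\sigma$ is cofinite. Take a clique $K$ on $p+q+1$ vertices, which belongs to every~$D_t$. For each portal $u$ and each $1\le j\le\max_td^t_u$, add a path $u,v,v'$. Join $v$ to $p-1$ vertices of~$K$, and $v'$ to $p$ vertices of~$K$. Put $v$ in $D_t$ if $j\le d^t_u$. Put $v'$ in $D_t$ if $v\in D_t$ or $u\notin D_t$. Finally, extend each of $v$ and $v'$ to a clique with $q$ new vertices of its own. These are selected together with it, and each is joined to $p$ vertices of~$K$.

Outside~$\Pi$, every selected vertex has at least $q$ selected neighbours. If $v$ is unselected, then exactly one of $u$ and $v'$ is selected. If $v'$ is unselected, then so is~$v$. Hence every unselected vertex outside $\Pi$ has exactly $p$ selected neighbours.

Now suppose that $\sigma$ is finite, so $\rho$ is cofinite. For each~$t$, we build a part $H_t$ that sends $d^t_u$ edges to each portal~$u$. An edge to a portal with $\delta^t_u=0$ starts in a new copy of $K_{q+1}$. The edges to portals with $\delta^t_u=1$ are split into pairs; if there are any, then $q\geq1$. For each pair, take a new $K_{q+1}$, delete one edge, and let the pair start at its two endpoints. Add further copies of $K_{q+1}$ until $H_t$ has at least $p$ vertices. Then join all vertices that lie in different parts.

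Let $D_t$ consist of $H_t$ and the portals with $\delta^t_u=1$. A vertex of $H_t$ has exactly $q$ neighbours in~$D_t$, and a vertex of another part has at least~$p$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $\theta\geq1$, and suppose that some code of length $\ell$ has more than $\theta^\ell$ signals. Under the Primal Pathwidth SETH, the minimum weight of a $[\rho,\sigma]$-dominating set cannot be computed in $\bigOs(\theta^k)$ time, given a path decomposition of width~$k$.
\end{theorem}
\begin{proof}
The concatenations of the signals of two codes form a code. Take a large power of the given code, and keep a largest class of signals with the same parities of $\delta\cdot x$ and $\delta\cdot y$. Square this code, and discard signals until its size is a power of two. These steps lose a factor of at most~$32$. So we may assume that the code has $2^g>\theta^\ell$ signals, and that $\delta\cdot x$ and $\delta\cdot y$ are always even. If $\sigma=\{0\}$, then they are zero, as each signal fits itself. We identify the signals with $\{0,1\}^g$.

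Consider a formula without empty clauses, with a path decomposition $X_1,\ldots,X_r$ of width~$k$. By repeating bags, we assign each clause to its own bag that contains its variables. Greedily give each variable one of $k+1$ \emph{slots}, so that the variables in a bag have different slots. Arrange the slots in $k'=\lceil(k+1)/g\rceil$ groups of size~$g$, adding unused slots if necessary.

\step{Cells} There is a cell $(i,j)$ for every group $i$ and bag~$X_j$. A \emph{choice} for this cell consists of an incoming and an outgoing signal, and an incoming and an outgoing carry bit, subject to the following rules.
\begin{itemize}
\item The two signals agree on each slot of group $i$ that holds the same variable in $X_j$ and $X_{j+1}$.
\item The outgoing carry is $1$ if and only if the incoming carry is~$1$, or the incoming signal satisfies a literal of the clause of $X_j$ whose variable is in group~$i$.
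\item The incoming carry is $0$ if $i=1$. The outgoing carry is $1$ if $i=k'$ and $X_j$ has a clause.
\end{itemize}
A choice for every cell is \emph{consistent} if each cell $(i,j)$ passes its outgoing signal to $(i,j+1)$ and its outgoing carry to $(i+1,j)$, where these cells exist. Consistent choices exist if and only if the formula is satisfiable.

Place $\ell$ portals between the cells $(i,j)$ and $(i,j+1)$. For each cell, apply Lemma~\ref{lem:gadget} to its portals, with $t$ ranging over its choices. The portals on the left get the bits and the numbers $y$ of the incoming signal. Those on the right get the bits and the numbers $x$ of the outgoing signal.

For each choice $t$ of each cell, we also add a \emph{switch}. It has two sides, each a disjoint union of $p$ copies of $K_{q+1}$, joined by a $p$-regular bipartite graph. Either side is a $[\rho,\sigma]$-dominating set of the switch. Let $o_t$ be one of its vertices.

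\step{Constraints} We want exactly one vertex to be selected in each of the following sets:
\begin{itemize}
\item for each cell, the set of its vertices $o_t$;
\item for each cell and each vertex $v$ of its graph~$H$, portals included, the set $\{v\}\cup\{o_t:v\notin D_t\}$;
\item for $i<k'$, the $o_t$ of cell $(i,j)$ with outgoing carry~$1$, together with the $o_t$ of cell $(i+1,j)$ with incoming carry~$0$.
\end{itemize}
For each such set~$C$, add a \emph{checker} vertex. It is adjacent to $C$ and to one vertex in each of $p-1$ new copies of $K_{q+1}$. A \emph{fault} of a set $D$ is a selected checker or an unselected vertex of one of these cliques. Let $\eta=1$ if $\rho$ is cofinite, and $\eta=-1$ otherwise. If $D$ is a $[\rho,\sigma]$-dominating set without faults, then $p-1+|C\cap D|\in\rho$, and so $\eta(|C\cap D|-1)\geq0$.

Put $W=1+\sum_C(|C|+1)$ and
\[ \Phi(D)=W\cdot(\text{number of faults of }D)+\eta\sum_C(|C\cap D|-1). \]
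Up to a known constant, $\Phi$ is a sum of polynomially bounded vertex weights. On $[\rho,\sigma]$-dominating sets, it is non-negative. It is zero exactly if there are no faults and $|C\cap D|=1$ for all~$C$.

\step{Correctness} Let $D$ be a $[\rho,\sigma]$-dominating set with $\Phi(D)=0$. In each cell, exactly one $o_t$ is selected, and $D$ agrees with $D_t$ on~$H$. The carries of these choices agree by the third kind of constraint. Since the portals are satisfied, each outgoing signal fits the next incoming signal, and so equals it. Hence the choices are consistent.

Conversely, given consistent choices, select the corresponding sets~$D_t$ and the cliques of the checkers. In each switch, select the side containing $o_t$ if $t$ is chosen, and the other side otherwise. This satisfies all vertices and gives $\Phi(D)=0$.

\step{Running time} Assign each checker and its cliques to the cell of its constraint, using $(i+1,j)$ for the third kind. Each cell then has a bounded number of vertices. Order the cells by $j$ and then by~$i$. The bag for $(i,j)$ contains the cells $(i-1,j)$ and $(i,j)$, the right portals of the cells $(i',j)$ with $i'\le i$, and the left portals of those with $i'\geq i$. This is a path decomposition of width $\ell k/g+\bigO(1)$. As $\theta^{\ell/g}<2$, the assumed algorithm would contradict the hypothesis.
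\end{proof}

Following~\cite{MSS}, a \emph{half-induced matching} of size $h$ for $\tau$ is a list of $h$ pairs $(x_i,y_i)\in\N^2$ such that $x_i+y_i\in\tau$ for all~$i$, and $x_i+y_j\notin\tau$ for $i<j$. Let $h(\tau)$ be the largest size of such a list.

\begin{corollary}\label{cor:optimal}
Under the Primal Pathwidth SETH, the weighted problem on tree decompositions has no $\bigOs(\theta^k)$-time algorithm with $1\le\theta<h(\rho)+h(\sigma)$. In particular, the base $b$ is optimal if each cofinite set among $\rho$ and $\sigma$ misses an arithmetic progression and at most one further integer.
\end{corollary}
\begin{proof}
Let $h=h(\rho)+h(\sigma)$. The list for $\rho$ with bit~$0$, followed by the list for $\sigma$ with bit~$1$, gives signals $1,\ldots,h$ of length one. Each fits itself, and signal $i$ fits signal $j$ only if $i\geq j$. Therefore the words of length $\ell$ with a fixed sum of indices form a code. One of these codes has at least $h^\ell/(h\ell)$ signals, which exceeds $\theta^\ell$ for large~$\ell$. Now apply Theorem~\ref{thm:lower}.

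It remains to show that $h(\tau)\geq b(\tau)$ in the stated cases. For finite $\tau$ with maximum~$t$, take the pairs $(t-i,i)$ for $0\le i\le t$. For cofinite~$\tau$, let $\mu,\mu+\gamma,\ldots,\mu+(t-1)\gamma$ be a longest arithmetic progression in $\N\setminus\tau$, where $t=\mu=0$ if $\tau=\N$. Then $\mu+t\gamma\in\tau$. The pairs $(\mu+i\gamma,(t-i)\gamma)$ for $0\le i\le t$ show that $h(\tau)\geq t+1=b(\tau)$.
\end{proof}

In general, the optimal base is not $h(\rho)+h(\sigma)$. Groenland et al.~\cite{GMNPR} separate half-induced matchings from induced matchings in powers of a general matrix. We realise such a separation with a set of integers.

\begin{proposition}\label{prop:gap}
For every $N\geq2$, there is a cofinite set $\rho$ with $h(\rho)=\bigO(\log N)$ such that the pair $\rho$, $\sigma=\N$ has a code of length two with $N$ signals. Hence, under the Primal Pathwidth SETH, the weighted problem needs a base of at least~$\sqrt N$.
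\end{proposition}
\begin{proof}
Let $t=\lceil2\log_2N\rceil+2$. Since $2N^{2t}2^{-t^2}<1$, a random graph on $\{1,\ldots,N\}$ and its complement both avoid $K_{t,t}$ with positive probability. Let $\Gamma$ be the disjoint union of such a graph and its complement, the latter on $\{N+1,\ldots,2N\}$. Let $\rho$ miss exactly the numbers $5^u+5^v$ for the edges $\{u,v\}$ of~$\Gamma$.

For $1\le u\le N$, take the signal with $\delta=(0,0)$ and $x=y=(5^u,5^{N+u})$. Each of these fits itself. For $u\neq v$, one of $\{u,v\}$ and $\{N+u,N+v\}$ is an edge, so the signals form a code.

Suppose that $h(\rho)\geq2t$. Then there are sets $X,Y$ of $t\geq4$ integers each, such that every sum $x+y$ is missed by~$\rho$. Let $e(x,y)$ be the corresponding edge. A sum of four powers of $5$ determines its exponents. So for $x\neq x'$ and $y\neq y'$, both endpoints of $e(x,y)$ lie in $e(x,y')\cup e(x',y)$. As $e(x,y)$ differs from these two edges, it shares one endpoint with $e(x,y')$ and the other with $e(x',y)$.

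Four or more pairwise intersecting edges have a common vertex. Thus the edges with fixed $x$ share a vertex $u(x)$, those with fixed $y$ share a vertex $v(y)$, and $e(x,y)=\{u(x),v(y)\}$. These edges form a $K_{t,t}$ in~$\Gamma$, a contradiction.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
For the existence and optimisation problems, a cofinite set needs at most one state more than the number of integers that it misses. The extra state is needed only for arithmetic progressions. On branch decompositions, both this base and the base of Focke et al.\ can be attained with the exponent $\frac{\omega}{2}k$.

Three questions remain. First, we do not know the optimal base for every cofinite set that misses four or more integers. Codes give lower bounds and test functions give upper bounds, and we do not know whether the best bound from codes can always be attained. Second, our lower bounds use vertex weights and exclude $\rho=\N$, so particular unweighted problems may admit smaller bases. Third, it is open whether the base $b$ can be reached without randomness.

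\begin{thebibliography}{99}
\small
\bibitem{ADVXXZ} J.~Alman, R.~Duan, V.~Vassilevska Williams, Y.~Xu, Z.~Xu, and R.~Zhou. More asymmetry yields faster matrix multiplication. In \emph{Proc.\ SODA}, 2025.
\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~A. Griffiths, and J.~Harris. \emph{Geometry of Algebraic Curves, Volume~I}. Springer, 1985.
\bibitem{BHKK} A.~Bj\"orklund, T.~Husfeldt, P.~Kaski, and M.~Koivisto. Fourier meets M\"obius: fast subset convolution. In \emph{Proc.\ STOC}, 2007.
\bibitem{BFH} B.~Brimkov, C.~C. Fast, and I.~V. Hicks. Computational approaches for zero forcing and related problems. arXiv:1704.02065.
\bibitem{Dorn} F.~Dorn. Dynamic programming and fast matrix multiplication. In \emph{Proc.\ ESA}, 2006.
\bibitem{Esterov} A.~Esterov. Galois theory for general systems of polynomial equations. \emph{Compositio Mathematica} 155, 2019.
\bibitem{FockeI} J.~Focke, D.~Marx, F.~Mc~Inerney, D.~Neuen, G.~S. Sankar, P.~Schepper, and P.~Wellnitz. Tight complexity bounds for counting generalized dominating sets in bounded-treewidth graphs. Part~I: Algorithmic results. arXiv:2211.04278.
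\bibitem{FockeII} J.~Focke, D.~Marx, F.~Mc~Inerney, D.~Neuen, G.~S. Sankar, P.~Schepper, and P.~Wellnitz. Tight complexity bounds for counting generalized dominating sets in bounded-treewidth graphs. Part~II: Hardness results. arXiv:2306.03640.
\bibitem{Gaspers} S.~Gaspers. A refutation of \#ETH via Ring CSPs, and its algorithmic consequences. arXiv:2612.34699.
\bibitem{GM} J.~Greilhuber and D.~Marx. The price of being partial: complexity of partial generalized dominating set on bounded-treewidth graphs. arXiv:2506.01645.
\bibitem{GMNPR} C.~Groenland, I.~Mannens, J.~Nederlof, M.~Piecyk, and P.~Rz\c{a}\.zewski. Towards tight bounds for the graph homomorphism problem parameterized by cutwidth via asymptotic rank parameters. arXiv:2312.03859.
\bibitem{JN} B.~M.~P. Jansen and J.~Nederlof. Computing the chromatic number using graph decompositions via matrix rank. \emph{Theoretical Computer Science} 795, 2019.
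\bibitem{Kloks} T.~Kloks. \emph{Treewidth: Computations and Approximations}. LNCS 842, Springer, 1994.
\bibitem{Lampis} M.~Lampis. The primal pathwidth SETH. In \emph{Proc.\ SODA}, 2025.
\bibitem{LMS} D.~Lokshtanov, D.~Marx, and S.~Saurabh. Known algorithms on graphs of bounded treewidth are probably optimal. \emph{ACM Transactions on Algorithms} 14, 2018.
\bibitem{MSS} D.~Marx, G.~S. Sankar, and P.~Schepper. Anti-factor is FPT parameterized by treewidth and list size (but counting is hard). arXiv:2110.09369.
\bibitem{OpenAI} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math, October 2026.
\bibitem{RS} N.~Robertson and P.~D. Seymour. Graph minors.~X. Obstructions to tree-decomposition. \emph{Journal of Combinatorial Theory, Series~B} 52, 1991.
\bibitem{Rooij} J.~M.~M. van Rooij. Fast algorithms for join operations on tree decompositions. In \emph{Treewidth, Kernels, and Algorithms}, LNCS 12160, Springer, 2020.
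\bibitem{Source} J.~M.~M. van Rooij, H.~L. Bodlaender, E.~J. van Leeuwen, P.~Rossmanith, and M.~Vatshelle. Fast dynamic programming on graph decompositions. arXiv:1806.01667.
\bibitem{Schost} \'E.~Schost. Multivariate power series multiplication. In \emph{Proc.\ ISSAC}, 2005.
\bibitem{Schwartz} J.~T. Schwartz. Fast probabilistic algorithms for verification of polynomial identities. \emph{Journal of the ACM} 27, 1980.
\bibitem{Telle} J.~A. Telle. Complexity of domination-type problems in graphs. \emph{Nordic Journal of Computing} 1, 1994.
\end{thebibliography}

\end{document}
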